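\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\Lambda}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\re}{Re}

\begin{document}

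\title[Pointwise equisingular polynomial approximation]{Polynomial approximation of analytic spaces with the same Hilbert-Samuel function at every point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real or complex analytic space, given by finitely many equations on a convex domain, can be approximated on any compact set by spaces given by polynomial equations in the same variables. The space is carried onto its approximant by an ambient bi-Lipschitz homeomorphism which preserves, at every point, the Hilbert-Samuel function and the Betti numbers of the local ring and of the tangent cone. Without convexity, polynomial approximants need not exist, but Nash approximants exist on every polynomially convex compact set.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

An analytic singularity need not be isomorphic to an algebraic one \cite{Wh}, and so one asks how much of its structure an algebraic approximation can retain. We study this question for all the points of a compact piece of an analytic space at once. Let $\K=\R$ or $\C$, let $\OO_a$ be the ring of analytic function germs at $a\in\K^n$, with maximal ideal $\mm$, and let $X$ be the possibly non-reduced space defined by analytic functions $g_1,\dots,g_s$. Its local rings and \emph{Hilbert-Samuel functions} are
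\[
\OO_{X,a}=\OO_a/(g_1,\dots,g_s),\qquad H_{X,a}(d)=\dim_\K\OO_{X,a}/\mm^{d+1}\OO_{X,a}\quad(d\in\N).
\]

Mostowski \cite{Mo1} proved that every analytic set germ is homeomorphic to an algebraic one; see \cite{BPR,BKPR} for refinements. Adamus and Patel \cite[Thm.\,10.1]{AP} showed that a germ $(X,0)$ can be approximated to any order by topologically equivalent Nash germs with the same Hilbert-Samuel function at the origin. Patel \cite{Pa} later obtained Nash approximations with the same Betti numbers at the origin. In the global setting, Nash approximation of solutions of polynomial equations is due to Lempert \cite{Le} and to Coste, Ruiz and Shiota \cite{CRS}. Approximation of analytic sets, with no equisingularity requirement, is treated in \cite{AB,Bi}.

Our main result, Theorem~\ref{thm:main}, strengthens the theorem of Adamus and Patel in three directions. The germ is replaced by an \emph{arbitrary compact subset of a convex domain} on which the $g_i$ are defined. The approximating equations $\hat g_i$ are \emph{polynomials} in the same $n$ variables. And the ambient homeomorphism $h$ taking $X$ to its approximant $\hat X$ satisfies
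\[
H_{\hat X,h(a)}=H_{X,a}\qquad\text{at \emph{every} point $a$ of $X$ in the compact set.}
\]
In fact, $h$ preserves the Betti numbers of all the local rings and of their associated graded rings, hence also the Cohen-Macaulay, Gorenstein and complete intersection loci. It follows that every compact subset of a Stein space has a neighbourhood which is homeomorphic to an open subset of an affine algebraic scheme, with the same Hilbert-Samuel functions (Corollary~\ref{cor:Stein}).

The homeomorphism $h$ is bi-Lipschitz, with constants as close to $1$ as we please. We use this to compare the local rings; it also answers a question raised in \cite[\S1]{BPR}. We do not claim that $h$ is subanalytic. Convexity cannot be dropped (Example~\ref{ex:sphere}), although the theorem remains true on all polynomially convex compact sets if Nash equations are allowed (Theorem~\ref{thm:Nash}). Nor can one require corresponding tangent cones to be isomorphic (Example~\ref{ex:Whitney}). Our polynomials are not Taylor truncations, so there is no conflict with the failure of finite determinacy in \cite[Ex.\,8.2]{AP}.
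\medskip

As in \cite{CRS,Le}, we start by using N\'eron-Popescu desingularization to factor the given functions through a map $\sigma$ to a smooth affine variety. We show that the factorization can be chosen so that every small deformation of $\sigma$ is trivialized by a Lipschitz vector field. The use of such vector fields goes back to \cite{Mo2}, and the translation of Lipschitz estimates into valuative ones is in the spirit of Halupczok and Yin \cite{HY}. The idea of encoding the Hilbert-Samuel function and the Betti numbers in finitely many polynomial identities comes from \cite{AP,Pa}; we apply it at every prime ideal of a ring of global functions.

To pass from Nash functions to polynomials, one has to move the unwanted branches of an algebraic hypersurface out of the way. For germs this was done by Bochnak and Kucharz \cite{BK} (see also \cite{BPR}), and for sets with proper projection compare Bilski \cite{Bi}. On a convex set we do it by means of random sums of peak functions and of triangular automorphisms.
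\medskip

Section~\ref{sec:ring} collects the facts we need about functions on a compact polyhedron. Sections~\ref{sec:jets}--\ref{sec:Lip} lead to a Nash approximation theorem with Lipschitz control, and Section~\ref{sec:HS} adds the Hilbert-Samuel functions. Section~\ref{sec:sep} contains two lemmas on algebraic hypersurfaces. Theorem~\ref{thm:main} is stated and proved in Section~\ref{sec:main}.

\section{Functions on a compact polyhedron}
\label{sec:ring}

A \emph{Nash function} is an analytic function whose germs are algebraic over $\K[x]$, where $x=(x_1,\dots,x_n)$. We treat real data by complexification, and call a set (resp.\ a map) \emph{symmetric} if it is invariant under (resp.\ commutes with) complex conjugation. We write $f^*(x)=\overline{f(\bar x)}$.

Convex compact subsets of $\C^n$ and arbitrary compact subsets of $\R^n$ are polynomially convex. By the Oka-Weil theorem, a function holomorphic near a polynomially convex compact set is a uniform limit of polynomials on a neighbourhood of that set. Adding small interpolation polynomials, one may also match its jets of a given order at finitely many points. Symmetric functions can be approximated in this way by real polynomials.

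Every polynomially convex compact set has arbitrarily small neighbourhoods which are compact polynomial polyhedra $L=\{|p_1|\le1,\dots,|p_m|\le1\}$, and these can be chosen symmetric if the set is. Fix such an $L\subset\C^n$, and let $R$ be the ring of germs along $L$ of holomorphic functions. The ring $R$ is Noetherian, by a theorem of Frisch \cite{Fr}. By Cartan's Theorems A and B, its maximal ideals are the ideals $\mm_a$ of points $a\in L$, and $R_{\mm_a}\to\OO_a$ induces an isomorphism of completions. So this map is faithfully flat, and $R$ is regular. We may therefore apply the following case of N\'eron-Popescu desingularization.

\begin{theorem}[\cite{Po}]
\label{thm:Pop}
A regular Noetherian algebra over a field of characteristic zero is the limit of a directed system of smooth finitely generated algebras over that field.
\end{theorem}

Thus $R=\varinjlim A_\alpha$, where $A_\alpha$ is the coordinate ring of a smooth, possibly disconnected, complex affine variety $V_\alpha$. The map $A_\alpha\to R$ is composition with a holomorphic map $\sigma_\alpha$ from a neighbourhood of $L$ to $V_\alpha$. If $L$ is symmetric, we apply Theorem~\ref{thm:Pop} to the $\R$-algebra $\{f\in R:f^*=f\}$ and complexify. Then the system is defined over $\R$ and the $\sigma_\alpha$ are symmetric.

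\begin{lemma}
\label{lem:generic}
Let $\pp\subset R$ be a prime of height $c$, and let $u_1,\dots,u_c\in\pp$ generate $\pp R_\pp$. Then there is an irreducible analytic germ $Z$ at a point of $L$ such that $\pp=\{f\in R:f|_Z=0\}$. Moreover, some $c\times c$ minor of $\partial u/\partial x$ is not in $\pp$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the coherent ideal generated by $\pp$ near $L$. Its radical is coherent, and so is generated along $L$ by elements of $R$. Each of these has a power in $\pp$, by compactness and Theorem B. Hence $\mathcal I$ is radical near $L$. Choose $a\in L$ with $\pp\subset\mm_a$, and let $Z$ be defined by a minimal prime over $\pp\OO_a$. By flatness, this prime contracts to $\pp$ and has height $c$. At a general point of $Z$, the $u_i$ therefore generate the ideal of a manifold of codimension $c$, and their differentials are independent there.
\end{proof}

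\section{Lipschitz selections and stable jets}
\label{sec:jets}

We will use the finiteness principle of Fefferman and Shvartsman.

\begin{theorem}[{\cite[Thm.\,1.1]{FS}}]
\label{thm:FS}
To each point $\zeta$ of a metric space assign a non-empty compact convex set $\mathcal C(\zeta)\subset\R^m$, and let $C>0$. Suppose that every subset with at most $2^m$ points carries a $C$-Lipschitz map $v$ with $v(\zeta)\in\mathcal C(\zeta)$. Then the whole space carries a Lipschitz map with this property.
\end{theorem}

A \emph{model} is a smooth affine variety $V\subset\C^q$, with coordinate ring $A$, together with functions $F_1,\dots,F_r\in A$. Choose an algebraic splitting $V\times\C^q=TV\oplus E$, and let $\eta_1,\dots,\eta_q$ be the projections to $TV$ of the standard basis vectors. Then $\xi=\sum_\nu\xi_\nu\eta_\nu(p)$ for every $\xi=(\xi_1,\dots,\xi_q)\in T_pV$. Let
\[
J=\{(p,e):p\in V,\ e\in\mathrm{Hom}(\C^n,T_pV)\}\subset\C^{q+qn}.
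\]
A holomorphic map $\sigma$ from an open subset of $\C^n$ to $V$ has the jet map $j^1\sigma=(\sigma,d\sigma)$, with values in the affine variety $J$.

By a \emph{valued field} we mean an algebraically closed field $\F$ with a valuation ring $O$ such that $\C\subset O\ne\F$. Let $\kappa$ be its residue field. A \emph{test ring} is a ring
\[
\LL=\{c\in O^k:c_i-c_j\in\delta_{ij}O\text{ for all }i,j\},\qquad 1\le k\le4^n,
\]
where the $\delta_{ij}=\delta_{ji}$ are non-units of $O$, $\delta_{ii}=0$, and $\delta_{ij}\in\delta_{il}O+\delta_{lj}O$. It is a local ring with residue field $\kappa$. One may think of it as the ring of Lipschitz functions on $k$ infinitely close points.

A \emph{test jet} is a $\LL$-valued point $\zeta$ of $J$, and its \emph{centre} is its image in $J(\kappa)$. Thus $\zeta$ consists of a $\C$-algebra homomorphism $\gamma:A\to\LL$ and of elements $e_1,\dots,e_n$ of the finite free $\LL$-module $T_\gamma=\Der_\C(A,\LL)$. Set
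\begin{gather*}
N_\gamma=\{\xi\in T_\gamma:\xi(F_l)\in\gamma(F_l)\,O^k\text{ for }l=1,\dots,r\},\\
M_\zeta=T_\gamma/(N_\gamma+\LL e_1+\dots+\LL e_n).
\end{gather*}

\begin{definition}
A point of $J(\kappa)$ is \emph{stable} if $M_\zeta=0$ for every test jet $\zeta$ over $\F$ centred at that point.
\end{definition}

\begin{proposition}
\label{prop:stable}
There is a Zariski open set $J^\circ\subset J$ such that, for every valued field, the set of stable points is $J^\circ(\kappa)$. Moreover, there are locally Lipschitz maps $v_1,\dots,v_q:J^\circ\to\C^n$ and a locally bounded function $C$ on $J^\circ$ such that
\begin{equation}
\label{eq:log}
\big|dF_l\big(\eta_\nu(p)+e\,v_\nu(p,e)\big)\big|\le C(p,e)\,|F_l(p)|\qquad\text{for all }l,\nu.
\end{equation}
\end{proposition}

\begin{proof}
The $\eta_\nu$ generate $T_\gamma$. So the property ``$y\in J(O)$ has stable residue'' is expressed by a first-order formula with parameters in $\C$, independent of the valued field. Algebraically closed non-trivially valued fields admit quantifier elimination \cite{Ro}: the formula is equivalent to a Boolean combination of conditions $P(y)\in Q(y)O$, with $P,Q$ complex polynomials. The field $\kappa$ lifts to a subfield of $O$ containing $\C$, and for $y$ with coordinates in this subfield such a condition reads ``$P(y)=0$ or $Q(y)\ne0$''. Hence the stable points form a constructible set $J^\circ$, defined over $\C$ and independent of $\F$.

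For $C>0$ and $(p,e)\in J$, consider the compact convex sets
\[
\mathcal C_\nu(p,e)=\{v\in\C^n:|v|\le C,\ |dF_l(\eta_\nu(p)+ev)|\le C|F_l(p)|\text{ for all }l\}.
\]
We claim that $\zeta_0\in J(\C)$ is stable if and only if there are $C$ and a Euclidean neighbourhood $\mathcal N$ of $\zeta_0$ in $J$ such that
\begin{itemize}
\item[$(*)$] for every $\nu$, every $k\le4^n$ and all $\zeta_1,\dots,\zeta_k\in\mathcal N$, there are $w_i\in\mathcal C_\nu(\zeta_i)$ with $|w_i-w_j|\le C|\zeta_i-\zeta_j|$.
\end{itemize}
Take for $\F$ a non-principal ultrapower of $\C$ indexed by $\N$, and for $O$ its ring of bounded elements, so that $\kappa=\C$. A test jet $\zeta=(\gamma,e)$ centred at $\zeta_0$ is represented by a sequence of $k$-tuples in $\mathcal N$. Applying $(*)$ termwise gives $w\in\LL^n$ with $\eta_\nu+ew\in N_\gamma$, so $M_\zeta=0$. Conversely, suppose that, for each $m\ge1$, $(*)$ fails for $C=m$ on the ball of radius $1/m$ about $\zeta_0$. The offending tuples define a test jet, with $\delta_{ij}=|\zeta_i-\zeta_j|$, for which some $\eta_\nu$ has non-zero class in $M_\zeta$. This proves the claim.

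By the claim, the constructible set $J^\circ$ is open in the Euclidean topology, hence Zariski open. Theorem~\ref{thm:FS} provides maps $v_\nu$ on each $\mathcal N$. Since \eqref{eq:log} is a convex condition on $v_\nu$, they can be glued by a smooth partition of unity.
\end{proof}

Let $I\subset\C[J]$ be the ideal of $J\setminus J^\circ$. It acts on $M_\zeta$ through $\zeta:\C[J]\to\LL$. The next lemma plays the role of a {\L}ojasiewicz inequality.

\begin{lemma}
\label{lem:Loj}
There is $m_0\ge1$ such that $I^{m_0}M_\zeta=0$ for all test jets $\zeta$ over the field of formal complex Puiseux series.
\end{lemma}

\begin{proof}
Otherwise there is $\theta\in I$ no power of which annihilates all the $M_\zeta$. For each $m$, the condition $\theta^mM_\zeta\ne0$ is first-order. Passing to an ultrapower, we get a single test jet $\zeta$, over some valued field $\F$, with $\theta^mM_\zeta\ne0$ for all $m$. As $M_\zeta$ is finitely generated, there is a prime $\mathfrak P\subset\LL$ with $\zeta(\theta)\notin\mathfrak P$ and $(M_\zeta)_{\mathfrak P}\ne0$.

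Let $O'$ be the localization of $O$ at $\mathfrak P\cap O$. Call $i,j$ equivalent if $\delta_{ij}$ is a non-unit of $O'$. Then $\LL\otimes_OO'$ is the product, over the equivalence classes, of the local rings defined over $O'$ by the same $\delta_{ij}$. It is integral over $O'$, so $\LL_{\mathfrak P}$ is one of these factors. Exactness of localization gives $(M_\zeta)_{\mathfrak P}=M_{\zeta'}$, where $\zeta'$ is the induced $\LL_{\mathfrak P}$-point of $J$. The centre of $\zeta'$ lies in $J^\circ$, because $\zeta'(\theta)$ is a unit.

If $O'\ne\F$, then $M_{\zeta'}=0$ by Proposition~\ref{prop:stable}. If $O'=\F$, then $\LL_{\mathfrak P}=\F$. In this case we regard $\zeta'$ as a constant test jet over the Puiseux series with coefficients in $\F$, apply Proposition~\ref{prop:stable}, and take residues, to get $M_{\zeta'}=0$ again. This is a contradiction.
\end{proof}

\begin{remark}
\label{rem:functor}
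Let $\vp:V'\to V$ be a morphism of smooth affine varieties, and make $V'$ a model by means of the $F_l\circ\vp$. For a $\LL$-point $\gamma$ of $V'$, we have $N_\gamma=(d\vp)^{-1}(N_{\vp(\gamma)})$. So for any test jet $\zeta$ of $V'$, the map $d\vp$ embeds $M_\zeta$ in the module of the image test jet. Consequently, a jet of $V'$ whose image in $J$ is stable is itself stable.
\end{remark}

\section{Existence of stable models}
\label{sec:models}

Let $f_1,\dots,f_r\in R$. Lift them to $F_1,\dots,F_r\in A_{\alpha_0}$ for some $\alpha_0$. Every $V_\alpha$ with $\alpha\ge\alpha_0$ is then a model, and we write $J_\alpha$, $J_\alpha^\circ$, $I_\alpha$ for the associated objects.

\begin{theorem}
\label{thm:stable}
There is $\alpha\ge\alpha_0$ such that $j^1\sigma_\alpha(L)\subset J^\circ_\alpha$.
\end{theorem}

\begin{proof}
Let $\bb_\alpha\subset R$ be the ideal generated by the $\theta\circ j^1\sigma_\alpha$, $\theta\in I_\alpha$. These ideals increase with $\alpha$, by Remark~\ref{rem:functor}. Choose $\alpha$ so that $\bb=\bb_\alpha$ is the largest of them. We have to show that $\bb=R$. Suppose not, and let $\pp$ be a minimal prime over $\bb$.
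\smallskip

\emph{Step 1: a finer model.}
Let $u=(u_1,\dots,u_c)$ and $Z$ be as in Lemma~\ref{lem:generic}. Let $m_0$ be given by Lemma~\ref{lem:Loj} for $V_\alpha$, and choose $m\ge1$ with $(u)^mR_\pp\subset\bb^{m_0}R_\pp$. Let $z_1,\dots,z_q$ generate $A_\alpha$.

Modulo $\pp$, the module of K\"ahler differentials $\Omega^1_{R_\pp/\C}$ is generated by the $du_i$ and by the differentials of elements of $R$ lifting a transcendence basis of the residue field over $\C$. By iteration, the same is true modulo $\pp^{m+1}$. Hence there are $y_1,\dots,y_{c+d}\in R$, with $y_i=u_i$ for $i\le c$ and with $y_{c+1},\dots,y_{c+d}$ algebraically independent over $\C$ modulo $\pp$, and there are $b_{jl}\in R_\pp$, such that
\[
dz_j-\sum_lb_{jl}\,dy_l\in(u)^{m+1}\Omega^1_{R_\pp/\C}.
\]
In particular, $\partial z_j/\partial x_i-\sum_lb_{jl}\,\partial y_l/\partial x_i\in(u)^{m+1}R_\pp$.

The ring $R_\pp$ is the direct limit of the rings $A'=A_\beta[1/w]$, where $\beta\ge\alpha$ and $w\circ\sigma_\beta\notin\pp$, and K\"ahler differentials commute with direct limits. For a suitable $A'$ we can therefore lift $y_l$, $b_{jl}$ and $\partial y_l/\partial x_i$ to elements $y_l$, $b_{jl}$ and $y_{li}$ of $A'$, and lift composition with $j^1\sigma_\alpha$ to an $A_\alpha$-algebra homomorphism $\psi:\C[J_\alpha]\to A'$, in such a way that
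\begin{gather}
dz_j-\textstyle\sum_lb_{jl}\,dy_l\in(u)^{m+1}\Omega^1_{A'/\C},\label{eq:1}\\
\psi_i(z_j)-\textstyle\sum_lb_{jl}\,y_{li}\in(u)^{m+1}A',\label{eq:2}\\
(u)^mA'\subset\psi(I_\alpha)^{m_0}A'.\label{eq:3}
\end{gather}
Here $\psi_1,\dots,\psi_n:A_\alpha\to A'$ are the derivations that constitute $\psi$.

Write $A'=A'_0\otimes_{k_0}\C$, where $k_0\subset\C$ is a countable field and the $k_0$-algebra $A_0'$ contains all the $F_l$ and $y_l$. By Lemma~\ref{lem:generic} and Baire's theorem, every small representative of $Z$ contains a point $a$ such that $w(\sigma_\beta(a))\ne0$, the $du_i$ are independent at $a$, and the numbers $y_{c+1}(a),\dots,y_{c+d}(a)$ are algebraically independent over $k_0$. Since $\bb_\beta=\bb\subset\pp$, the jet $j^1\sigma_\beta(a)$ is not stable. We will reach a contradiction by showing that it is.

Set $p=\sigma_\beta(a)$. Consider a test jet over the complex Puiseux series centred at $j^1\sigma_\beta(a)$, with underlying homomorphism $\gamma:A'\to\LL$. Note that $\gamma(u_i)$ lies in the maximal ideal of $\LL$. Let $\bar N\subset T_pV_\beta$ be the space of residues of elements of $N_\gamma$. By Nakayama's lemma, it suffices to prove that
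\begin{equation}
\label{eq:span}
\bar N+d_a\sigma_\beta(\C^n)=T_pV_\beta.
\end{equation}

\emph{Step 2: $d_py$ maps the left side of \eqref{eq:span} onto $\C^{c+d}$.}
Let $D$ be a $k_0$-derivation of $\C$. Acting on coefficients, it defines a derivation of the field of Puiseux series which does not decrease orders. So $D(\LL)\subset\LL$, and $D(\lambda)\in\lambda O^k$ for all $\lambda\in\LL$. The $\C$-linear extension of $D\circ\gamma|_{A_0'}$ therefore belongs to $N_\gamma$. Its residue sends $y_l$ to $D(y_l(a))$. These numbers vanish for $l\le c$, and can be prescribed at will for $l>c$. Thus $d_py(\bar N)\supset\{0\}\times\C^d$, and the assertion follows from the independence of the $du_i$ at $a$.

In particular, by Nakayama's lemma, the map $T_\gamma\to\LL^{c+d}$, $\xi\mapsto\xi(y)$, is surjective, and hence split.
\smallskip

\emph{Step 3: $\ker d_py\subset\bar N$.}
Let $T\supset N$ be the modules attached to $\gamma|_{A_\alpha}$, and let $\pi:T_\gamma\to T$ be the restriction map, so that $N_\gamma=\pi^{-1}(N)$. Lemma~\ref{lem:Loj}, applied to the test jet $\gamma\circ\psi$, and \eqref{eq:3} give
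\[
(u)^mT\subset N+\textstyle\sum_i\LL\cdot(\gamma\circ\psi_i).
\]
Since $A_\alpha$ is smooth, an element of $T$ whose values on the $z_j$ lie in an ideal $\mathfrak a\subset\LL$ belongs to $\mathfrak aT$. Choose $\xi_i\in T_\gamma$ with $\xi_i(y_l)=\gamma(y_{li})$ for all $l$. By \eqref{eq:1} and \eqref{eq:2}, $\pi(\xi_i)-\gamma\circ\psi_i\in(u)^{m+1}T$. Hence $(u)^mT\subset N+\pi(T_\gamma)+(u)^{m+1}T$, and Nakayama's lemma yields
\begin{equation}
\label{eq:4}
(u)^mT\subset N+\pi(T_\gamma).
\end{equation}
By the splitting in Step 2, any vector in $\ker d_py$ is the residue of some $\xi\in T_\gamma$ with $\xi(y)=0$. By \eqref{eq:1} and \eqref{eq:4},
\[
\pi(\xi)\in(u)^{m+1}T\subset N+\pi\big((u)T_\gamma\big).
\]
Thus $\xi\in N_\gamma+(u)T_\gamma$, and its residue lies in $\bar N$.

Steps 2 and 3 together give \eqref{eq:span}.
\end{proof}

\section{Nash approximation with Lipschitz control}
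\label{sec:Lip}

\begin{definition}
\label{def:approx}
Let $K\subset\K^n$ be compact, let $S\subset K$ be finite, and let $\mu\in\N$ and $0<\ve<1$. Let $h:\K^n\to\K^n$ be a map, let $f_1,\dots,f_r$ be analytic near $K$, and let $\hat f_1,\dots,\hat f_r$ be analytic near $K\cup h(K)$. We call $(\hat f,h)$ a \emph{$(K,S,\mu,\ve)$-approximation} of $f$ if:
\begin{itemize}
\item[(i)] $|\hat f_l-f_l|\le\ve$ on $K$, and $\hat f_l$ has the same $\mu$-jet as $f_l$ at each $a\in S$;
\item[(ii)] $h-\id$ is bounded by $\ve$, is $\ve$-Lipschitz, and is $O(|x-a|^{\mu+1})$ at each $a\in S$;
\item[(iii)] $|\hat f_l\circ h-f_l|\le\ve|f_l|$ on $K$, for every $l$.
\end{itemize}
\end{definition}

By (ii), $h$ is a bi-Lipschitz homeomorphism of $\K^n$. By (iii), the functions $f_l$ and $\hat f_l\circ h$ have the same zeros in $K$.

\begin{theorem}
\label{thm:Lip}
Let $B\subset R$ be a finitely generated $\C$-subalgebra, let $f_1,\dots,f_r\in B$, and let $K,S,\mu,\ve$ be as above, with $K\subset\Int L$. Then there are a $\C$-algebra homomorphism $f\mapsto\hat f$ from $B$ to the Nash functions on $\Int L$ and a map $h$, such that $(\hat f_1,\dots,\hat f_r,h)$ is a $(K,S,\mu,\ve)$-approximation of $(f_1,\dots,f_r)$.

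If $L,K,S$ are symmetric, and $B$ and $\{f_1,\dots,f_r\}$ are invariant under $*$, then one can take $h$ symmetric and the homomorphism commuting with $*$.
\end{theorem}

\begin{proof}
The inclusion $B\to R$ factors through some $A_{\alpha_0}$. Let $F_l$ be the image of $f_l$, and let $V=V_\alpha\subset\C^q$ and $\sigma=\sigma_\alpha$ be given by Theorem~\ref{thm:stable}. The algebraic map $E\to\C^q$, $(p,v)\mapsto p+v$, is biholomorphic near the compact subset $\sigma(L)$ of the zero section. Inverting it and projecting to $V$, we get a Nash map $\varrho$ from a neighbourhood of $\sigma(L)$ in $\C^q$ to $V$, with $\varrho\circ\sigma=\sigma$.

For small $\delta>0$, choose a polynomial map $P$ with $|P-\sigma|\le\delta$ on $L$ and with the same $\mu$-jets as $\sigma$ on $S$. Set
\[
\sigma_t=\varrho\circ(\sigma+t(P-\sigma)),\qquad0\le t\le1.
\]
The map $\sigma_1$ is Nash. For $f\in B$, let $\hat f$ be the image of $f$ in $A_\alpha$, composed with $\sigma_1$. Then (i) holds for small $\delta$.

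Fix a compact neighbourhood $K'\subset\Int L$ of $K$. Below, $C$ denotes constants independent of $\delta$ and $t$. By Cauchy's estimates, for small $\delta$ the $j^1\sigma_t$ are $C$-Lipschitz maps from $K'$ to a fixed compact subset of $J^\circ$, and $\dot\sigma_t=\partial\sigma_t/\partial t$ has sup norm and Lipschitz constant at most $C\delta$ on $K'$. With the $v_\nu$ of Proposition~\ref{prop:stable}, define on $K'$
\[
w_t=\sum_{\nu=1}^q(\dot\sigma_t)_\nu\cdot(v_\nu\circ j^1\sigma_t).
\]
Since $\dot\sigma_t=\sum_\nu(\dot\sigma_t)_\nu\,\eta_\nu\circ\sigma_t$, inequality \eqref{eq:log} gives
\begin{equation}
\label{eq:flow}
|dF_l(\dot\sigma_t+d\sigma_t\cdot w_t)|\le C\delta\,|F_l\circ\sigma_t|\qquad\text{for all }l.
\end{equation}
Multiply $w_t$ by a fixed smooth cut-off function, supported in $\Int K'$ and equal to $1$ near $K$. The resulting time-dependent vector field on $\C^n$ has sup norm and Lipschitz constant at most $C\delta$, and is $O(|x-a|^{\mu+1})$ at each $a\in S$. Let $h_t$ be its flow and $h=h_1$. Gronwall's inequality gives (ii) for small $\delta$. For $x\in K$, the trajectory $h_t(x)$ stays where the cut-off equals $1$. So $\phi(t)=F_l(\sigma_t(h_t(x)))$ satisfies $|\phi'|\le C\delta|\phi|$, by \eqref{eq:flow}. Hence $|\phi(1)-\phi(0)|\le(e^{C\delta}-1)|\phi(0)|$, which gives (iii).

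In the symmetric case, take $B\to A_{\alpha_0}$, the embedding of $V$, $E$ and $P$ defined over $\R$, and take $K'$ and the cut-off symmetric. Replace $w_t(x)$ by the mean of $w_t(x)$ and $\overline{w_t(\bar x)}$. This preserves \eqref{eq:flow}, since conjugation permutes the $F_l$.
\end{proof}

\section{Filtered resolutions and the Hilbert-Samuel function}
\label{sec:HS}

By the \emph{numerical type} of $\OO_{X,a}$ we mean its Betti numbers as an $\OO_a$-module, together with the graded Betti numbers $\beta_{ij}$ of $\gr_\mm\OO_{X,a}$ over the polynomial ring $\gr_\mm\OO_a$. It is unchanged by complexification. It determines the Hilbert-Samuel function, since
\[
\sum_{d\ge0}H_{X,a}(d)\,t^d=(1-t)^{-n-1}\sum_{i,j}(-1)^i\beta_{ij}t^j.
\]
It also determines the depth, and whether $\OO_{X,a}$ is Cohen-Macaulay, Gorenstein or a complete intersection.

Let $(\mathcal A,\mathfrak n)$ be a regular local ring. By a \emph{filtered complex} we mean a finite complex $\mathbf F$ of finite free $\mathcal A$-modules, filtered by shifting the $\mathfrak n$-adic filtration on each summand, whose differentials $\partial_i$ respect the filtrations, and whose last term is $\mathbf F_0=\mathcal A$, unshifted. \emph{Acyclic} means exact in positive degrees.

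\begin{lemma}
\label{lem:filtered}
\begin{itemize}
\item[(i)] For a proper ideal $\mathfrak a\subset\mathcal A$, there is a filtered complex $\mathbf F$ resolving $\mathcal A/\mathfrak a$ such that $\gr\mathbf F$ is the minimal graded free resolution of $\gr(\mathcal A/\mathfrak a)$.
\item[(ii)] If $\mathbf F$ is a filtered complex and $\gr\mathbf F$ is acyclic, then $\mathbf F$ is acyclic and $H_0(\gr\mathbf F)=\gr H_0(\mathbf F)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is due to Robbiano; see \cite[Thm.\,1.8]{RS}. Part (ii) is standard. Let $v\in\mathbf F_i$, $i\ge1$. If $\partial v$ has higher order than $v$, then the initial form of $v$ is a cycle, so subtracting a boundary raises the order of $v$. If $\partial v\ne0$, this process stops, and shows that the initial form of $\partial v$ is a boundary in $\gr\mathbf F$. If $\partial v=0$, then $v$ is a boundary by Krull's intersection theorem.
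\end{proof}

\begin{proposition}
\label{prop:certificate}
Let $g_1,\dots,g_s$ belong to a prime $\pp\subset R$. There are a finitely generated subalgebra $B\subset R$ containing the $g_i$, and elements $u_1,\dots,u_c\in B\cap\pp$ and $w\in B\setminus\pp$, such that:
\begin{itemize}
\item[(i)] The $du_i$ are independent at all points of $L$ where $w\ne0$.
\item[(ii)] The ring $\OO_b/(\chi(g_1),\dots,\chi(g_s))$ has the same numerical type for all $b\in\C^n$ and all $\C$-algebra homomorphisms $\chi:B\to\OO_b$ for which $\chi(w)$ is a unit and $\chi(u_1),\dots,\chi(u_c)$ are part of a regular system of parameters.
\end{itemize}
\end{proposition}

\begin{proof}
Let $u$ be as in Lemma~\ref{lem:generic}. Then $\gr R_\pp=\kappa[U]$, where $\kappa$ is the residue field of $\pp$ and $U=(U_1,\dots,U_c)$. Let $\mathbf F$ be given by Lemma~\ref{lem:filtered}(i) for the ideal $(g)R_\pp$, and let $\mathbf G=\gr\mathbf F$. Each matrix entry $e$ of $\mathbf F$ has a weight $m$, the difference of the two relevant shifts. If $m\ge0$, write $e=P_e(u)$ with a form $P_e\in R_\pp[U]$ of degree $m$; the corresponding entry of $\mathbf G$ is the residue of $P_e$. If $m<0$, let $P_e$ be the constant $e$; the entry of $\mathbf G$ is zero.

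Let $\Gamma\subset\kappa$ be the $\C$-algebra generated by the residues of the coefficients of all the $P_e$. Then $\mathbf G$ comes from a complex $\mathbf G_\Gamma$ of free $\Gamma[U]$-modules. After inverting one non-zero element of $\Gamma$, we may assume that the non-zero minors of the matrices of $\mathbf F\otimes\kappa$ are units of $\Gamma$ and, by generic freeness, that the homology of $\mathbf G_\Gamma$ is $\Gamma$-free. This homology then vanishes in positive degrees, and $\mathbf G_\Gamma$ remains acyclic after any base change.

We have $R_\pp=\varinjlim B[1/w]$ and $\kappa=\varinjlim B[1/w]/(u)$, where $B$ runs over the finitely generated subalgebras of $R$ containing $g$ and $u$, and $w\in B\setminus\pp$. So we can choose $B$ and $w$ with the following properties. The $P_e$ lift to $B[1/w][U]$, and the lifted $P_e(u)$ form a complex $\mathbf F_B$ whose first differential has image $(g)$. There is a homomorphism $\Gamma\to B[1/w]/(u)$ sending the residue of each coefficient to the class of its lift. Finally, $w$ is a multiple of the minor from Lemma~\ref{lem:generic}, which gives (i).

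Let $\chi$ be as in (ii). Evaluation at $b$ yields a homomorphism $\Gamma\to\C$. Write $\gr\OO_b=\C[U,U']$, where $U_i$ is the initial form of $\chi(u_i)$. Then $\mathbf F_B\otimes\OO_b$ is a filtered complex with the same shifts as $\mathbf F$, and its associated graded complex is
\[
(\mathbf G_\Gamma\otimes_\Gamma\C)\otimes_{\C[U]}\C[U,U'].
\]
This complex is acyclic and minimal. By Lemma~\ref{lem:filtered}(ii), it resolves $\gr(\OO_b/(\chi(g)))$, whose graded Betti numbers are thus given by the shifts of $\mathbf F$. By the same lemma, $\mathbf F_B\otimes\OO_b$ resolves $\OO_b/(\chi(g))$. The $i$-th Betti number of the latter is therefore $\operatorname{rank}\mathbf F_i-\operatorname{rank}\partial_i(b)-\operatorname{rank}\partial_{i+1}(b)$. By the choice of $\Gamma$, these ranks are those in $\mathbf F\otimes\kappa$, and do not depend on $\chi$.
\end{proof}

\begin{theorem}
\label{thm:Nash}
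Let $K\subset\K^n$ be compact, and polynomially convex if $\K=\C$. Let $g_1,\dots,g_s$ be analytic near $K$, and let $X$ be the space they define. For all $S,\mu,\ve$, there is a $(K,S,\mu,\ve)$-approximation $(\hat g,h)$ of $g$ such that the $\hat g_i$ are Nash functions and, if $\hat X$ is the space they define, $\OO_{X,a}$ and $\OO_{\hat X,h(a)}$ have the same numerical type for every $a\in X\cap K$.
\end{theorem}

\begin{proof}
Choose $L$ with $K\subset\Int L$ and $g_i\in R$, and a compact neighbourhood $K'\subset\Int L$ of $K$ in $\C^n$. For a prime $\pp\supset(g)$, the set $\{u=0,\ w\ne0\}$ from Proposition~\ref{prop:certificate} contains a dense open subset of $V(\pp)\subset\operatorname{Spec}R$. By Noetherian induction, finitely many such sets cover $V(g)$. Apply Theorem~\ref{thm:Lip} on $K'$ to an algebra containing the corresponding algebras $B$, and to the list consisting of the $g_i$ and of all the corresponding $u_i$ and $w$. If $\K=\R$, take $L,K'$ symmetric and add the conjugates of all these data; then the $\hat g_i$ are real and $h$ preserves $\R^n$.

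Let $a\in X\cap K$ and $b=h(a)$. For one of our sets, $u(a)=0$ and $w(a)\ne0$. By Definition~\ref{def:approx}(iii), $\hat u(b)=0$ and $\hat w(b)\ne0$. We claim that the $d\hat u_i$ are independent at $b$. Suppose that $\sum\lambda_i\,d_b\hat u_i=0$, with $\sum|\lambda_i|^2=1$. Since $u$ is a submersion at $a$, for small $t>0$ there are points $x_t$ with $u_i(x_t)=t\bar\lambda_i$ and $|x_t-a|=O(t)$. As $h$ is Lipschitz, $\sum\lambda_i\hat u_i(h(x_t))=O(t^2)$. But Definition~\ref{def:approx}(iii) shows that this sum has modulus at least $(1-\ve)t$. This proves the claim.

Proposition~\ref{prop:certificate}(ii) now applies both to the natural map $B\to\OO_a$ and to the map $B\to\OO_b$, $f\mapsto\hat f$.
\end{proof}

\section{Separation of branches of an algebraic hypersurface}
\label{sec:sep}

Let $\Delta_r\subset\C^n$ be the open polydisc of radius $r$ about $0$. For a map $\Phi$ with values in $\C^n$, write $\Phi'=(\Phi_1,\dots,\Phi_{n-1})$.

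Our first lemma pushes the boundary of a piece of a hypersurface far away, in complex tangential directions. This method comes from the construction of proper holomorphic maps by L{\o}w, Stens{\o}nes and Dor \cite{Lo,St,Dor}. The lower bound it requires is of the kind found in Donaldson's work \cite{Don}. We derive it from two standard facts.
\begin{itemize}
\item \emph{The Lov\'asz local lemma} \cite[Ch.\,5]{AS}. Suppose each of finitely many events has probability at most $\mathsf p$, and is mutually independent of all the others except at most $\mathsf d$. If $e\,\mathsf p(\mathsf d+1)\le1$, then with positive probability none of them occurs.
\item \emph{The covering estimate} \cite[Ch.\,5]{YC}. For a real algebraic set $\Sigma$ of dimension at most $d$ there is $C$ such that, for all $t>0$ and $0<\eta\le1$, the part of $\Sigma$ in any ball of radius $t$ is covered by at most $C\eta^{-d}$ balls of radius $\eta t$.
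\end{itemize}

\begin{lemma}
\label{lem:push}
Let $Z\subset\C^n$ be an algebraic hypersurface, let $\Omega\subset\C^n$ be open and convex, let $D\subset\Omega$ be compact and convex, and let $r,\delta>0$. Then there are an open set $U$ with $D\subset U\Subset\Omega$ and a finite polynomial map $\Theta:\C^n\to\C^n$ such that:
\begin{itemize}
\item[(i)] $|\Theta(z)-z|<\delta$ for all $z\in D\cup(\overline U\cap\Theta^{-1}(D))$;
\item[(ii)] $\Theta(Z\cap\partial U)$ does not meet $\overline\Delta_r$.
\end{itemize}
\end{lemma}

\begin{proof}
By compactness, (i) and (ii) persist under perturbations of $\Theta$ that are uniformly small on $\overline U$. It thus suffices to find an entire map with these properties. Indeed, we may then approximate it by a polynomial map, and make the latter finite by adding a small multiple of $(z_1^d,\dots,z_n^d)$ with $d$ large.

Choose finitely many real affine functions $a_i$ such that $|a_i|<1$ on $D$ and $\bigcap_i\{|a_i|\le1\}$ is a compact subset of $\Omega$. Set $\rho=\sum_ia_i^{2m}+\epsilon|z|^2-1$ and $U=\{\rho<0\}$. The Hessian of $\rho$ is positive definite on $\C^n$, and $D\subset U\Subset\Omega$ for $m$ large and $\epsilon>0$ small. For general $\epsilon$, the real algebraic set $\Sigma=Z\cap\partial U$ has dimension at most $2n-3$. If it is empty, take $\Theta=\id$. Otherwise $n\ge2$. Below, $c$ and $C$ denote positive constants depending only on $\rho$ and $Z$.

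For small $t>0$, let $\mathcal P$ be a maximal $t$-separated subset of $\Sigma$. The sets $\Sigma_p=\{z\in\Sigma:|z-p|\le t\}$, $p\in\mathcal P$, cover $\Sigma$. Put
\[
e_p(z)=\exp\big(t^{-2}\,\partial\rho_p(z-p)\big),\qquad\text{where }\ \partial\rho_p(v)=\sum_j\frac{\partial\rho}{\partial z_j}(p)\,v_j.
\]
By Taylor's formula, $|e_p(z)|\le\exp(-c|z-p|^2/t^2)$ on $\overline U$, and $|e_p|\ge c$ on $\Sigma_p$. The latter bound extends to the convex hull of $\Sigma_p$, because $\log|e_p|$ is affine. A ball of radius $\lambda t$, $\lambda\ge1$, contains at most $C\lambda^{2n}$ points of $\mathcal P$. Hence, for $z\in\overline U$,
\begin{equation}
\label{eq:sums}
\sum_p(t+|z-p|)\,|e_p(z)|\le Ct,\qquad\sum_{|z-p|\ge\lambda t}|e_p(z)|\le Ce^{-c\lambda^2}.
\end{equation}

Choose independent random vectors $v_p$, each uniformly distributed in the unit ball of the complex hyperplane $\ker\partial\rho_p$. For a large $\lambda$, set
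\[
G=\sum_{q\in\mathcal P}e_qv_q,\qquad G_p=\sum_{|q-p|\le(\lambda+1)t}e_qv_q.
\]
By \eqref{eq:sums}, $|G-G_p|\le\eta|e_p|$ on $\Sigma_p$, with $\eta=Ce^{-c\lambda^2}$. Consider the event that $|G_p|<2\eta|e_p|$ somewhere on $\Sigma_p$. To estimate its probability, fix the $v_q$ with $q\ne p$, and write $G_p/e_p=v_p+\vp$. On the convex hull of $\Sigma_p$ we have $|d(e_q/e_p)|\le Ct^{-2}|q-p||e_q|$, so $\vp$ is $(C/t)$-Lipschitz there, by \eqref{eq:sums}. By the covering estimate, the event confines $v_p$ to at most $C\eta^{-(2n-3)}$ balls of radius $C\eta$. Since $\ker\partial\rho_p$ has real dimension $2n-2$, its probability is at most $C\eta$.

Each of these events shares a variable with at most $C\lambda^{2n}$ others. As $\eta\lambda^{2n}\to0$ when $\lambda\to\infty$, we can fix $\lambda$, independently of $t$, so that the local lemma applies. We obtain vectors $v_p$ for which $|G|\ge c\eta$ on $\Sigma$. So there is a constant $M$, independent of $t$, such that $\Theta=\id+MG$ satisfies (ii).

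Since $\partial\rho_p(v_p)=0$, we have $|\partial\rho_z(v_p)|\le C|z-p|$ on $\overline U$. Convexity of $\rho$ and \eqref{eq:sums} now give
\[
\rho(\Theta(z))\ge\rho(z)+2M\re\partial\rho_z(G(z))\ge\rho(z)-CMt,\qquad z\in\overline U.
\]
For small $t$, the points considered in (i) therefore lie in the compact subset $\{\rho\le\frac12\max_D\rho\}$ of $U$. There $G\to0$ uniformly as $t\to0$, by \eqref{eq:sums}. This proves (i).
\end{proof}

The second lemma is a version, by automorphisms, of Bishop's construction of special analytic polyhedra \cite{Bis}.

\begin{lemma}
\label{lem:shear}
Let $0<r_0<r_1<r_2$, and let $T\subset\C^{n-1}$ be the closed polydisc of radius $r_0$ about $0$. Consider the polynomial automorphisms
\[
\Phi_N(z)=\big(z_1+(z_2/r_1)^N,\ \dots,\ z_{n-1}+(z_n/r_1)^N,\ z_n\big),
\]
which, together with their inverses, tend to the identity uniformly on $\overline\Delta_{r_0}$. Let $Z\subset\C^n$ be an algebraic hypersurface containing no line parallel to the first axis. Then, for large $N$, the map $\Phi_N'|_Z$ is finite, and no connected compact subset of $Z\cap(\Phi_N')^{-1}(T)$ meets both $\overline\Delta_{r_0}$ and $\C^n\setminus\Delta_{r_2}$.
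\end{lemma}

\begin{proof}
In the coordinates $w=\Phi_N(z)$, a monomial $z^\alpha$ is a polynomial in $w_n$ of degree $\sum_j\alpha_jN^{n-j}$ with constant leading coefficient. For $N>\deg Z$, these degrees are distinct for the monomials of the equation of $Z$. This gives finiteness.

Suppose that, for infinitely many $N$, there is a connected compact set $\Gamma_N$ violating the second assertion. Choose $z^N\in\Gamma_N\cap\partial\Delta_{r_2}$. We may assume that $z^N\to z^*$. On $\Gamma_N$ we have
\begin{equation}
\label{eq:tube}
|z_j+(z_{j+1}/r_1)^N|\le r_0,\qquad j<n.
\end{equation}
Hence $|z_j^*|\le r_1$ for $j\ge2$, and so $|z_1^*|=r_2$. Also by \eqref{eq:tube}, if $|z_j^*|>r_0$ then $|z_{j+1}^*|=r_1$. Thus $|z^*_j|>r_0$ for all $j$.

Choose closed discs $B_j$ centred at $z_j^*$ and disjoint from $\{|z_j|\le r_0\}$, and let $B=\prod B_j$. Since $\Gamma_N\not\subset B$, the component $\Gamma'_N$ of $\Gamma_N\cap B$ through $z^N$ reaches $\partial B$. By \eqref{eq:tube}, on $\Gamma_N'$ the function $(z_{j+1}/r_1)^N$ takes values in a fixed compact convex set not containing $0$. The logarithm has a bounded branch on this set. By connectedness, the oscillation of $z_2,\dots,z_n$ on $\Gamma'_N$ is therefore $O(1/N)$. A Hausdorff limit of the $\Gamma_N'$ is then a connected subset of $Z$, joining $z^*$ to $\partial B$ and contained in a line parallel to the first axis. This line has infinitely many points in $Z$, so it lies in $Z$; a contradiction.
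\end{proof}

\section{Polynomial approximation with pointwise Hilbert-Samuel equisingularity}
\label{sec:main}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Let $\Omega\subset\K^n$ be open and convex, let $g_1,\dots,g_s$ be analytic functions on $\Omega$, and let $X$ be the space they define. Let $K\subset\Omega$ be compact, let $S\subset K$ be finite, and let $\mu\in\N$ and $0<\ve<1$. Then there are polynomials $\hat g_1,\dots,\hat g_s\in\K[x]$, defining a space $\hat X$, and a bi-Lipschitz homeomorphism $h:\K^n\to\K^n$ such that:
\begin{itemize}
\item[(i)] $|\hat g_i-g_i|\le\ve$ on $K$, and $\hat g_i$ has the same $\mu$-jet as $g_i$ at each $a\in S$.
\item[(ii)] $h-\id$ is bounded by $\ve$, is $\ve$-Lipschitz, and is $O(|x-a|^{\mu+1})$ at each $a\in S$.
\item[(iii)] $|\hat g_i\circ h-g_i|\le\ve|g_i|$ on $K$. In particular, $h(X\cap K)=\hat X\cap h(K)$.
\item[(iv)] For every $a\in X\cap K$, the rings $\OO_{X,a}$ and $\OO_{\hat X,h(a)}$ have the same numerical type. In particular, $H_{\hat X,h(a)}=H_{X,a}$.
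\end{itemize}
\end{theorem}

The case of a small ball $K$ about the origin, with $S=\{0\}$, contains \cite[Thm.\,10.1]{AP}.

\subsection{Algebraization of Nash functions on a convex set}

For germs, the following statement is in \cite{BPR}, where it is based on \cite{BK}.

\begin{proposition}
\label{prop:alg}
Let $f_1,\dots,f_s$ be Nash functions on a convex open set $\Omega\subset\K^n$, and let $K\subset\Omega$ be compact. Then, on a neighbourhood of $K$,
\[
f_i=e_i\cdot(Q_i\circ\vp),\qquad i=1,\dots,s,
\]
where $\vp$ is an analytic open embedding into $\K^n$, the $e_i$ are analytic and nowhere zero, and $Q_i\in\K[x]$.
\end{proposition}

\begin{proof}
We may assume that no $f_i$ is identically zero.

If $\K=\R$, we first change the setting. Since $\Omega$ is diffeomorphic to $\R^n$, Weierstrass approximation gives a polynomial embedding of a closed cube into $\Omega$ whose image contains $K$ in its interior. Its complexification is an embedding on a thin product of ellipses, and this product is symmetrically biholomorphic to a polydisc. Approximating on a slightly smaller polydisc, we get a real polynomial map which embeds $\Delta_1$ onto a complex neighbourhood of $K$ on which the $f_i$ are holomorphic. Composing with this map, we may assume that $\Omega=\Delta_1\subset\C^n$ and that the $f_i$ are symmetric. In this case, all the choices below are to be made symmetric.
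\smallskip

\emph{Step 1: the Zariski closure.}
Let $\pi:W\to\C^n$ be the normalization of $\C^n$ in the field $\C(x,f_1,\dots,f_s)$. It is a finite morphism from a normal affine variety. The regular functions on $W$ are meromorphic on $\Omega$ and integral over $\C[x]$, hence holomorphic on $\Omega$. They define a holomorphic section $\tau:\Omega\to W$ of $\pi$, whose image is open because $W$ is locally irreducible. Let $Y_i$ be the divisor of zeros of the rational function $f_i$ on $W$, let $Y$ be the union of the supports of the $Y_i$, and let $Z=\pi(Y)$. If $Y$ is empty, take $\vp=\id$ and $Q_i=1$. Otherwise $Z$ is a hypersurface.
\smallskip

\emph{Step 2: separating the branches.}
Choose convex compact sets $D_0,\dots,D_3\subset\Omega$ with $K\subset\Int D_0$ and $D_j\subset\Int D_{j+1}$. Choose $r_0<r_1<r_2$ with $D_3\subset\Delta_{r_0}$, and with $r_2<1$ in the real case. Let $\delta>0$ be small in terms of these data. Take $U$ and $\Theta$ as in Lemma~\ref{lem:push}, for $D=D_3$ and $r=r_2$. In the real case, we simply take $\Theta=\id$ and $U=\Delta_{r'}$ with $r_2<r'<1$. After composing $\Theta$ with a general real linear map close to the identity, the hypersurface $\Theta(Z)$ satisfies the hypothesis of Lemma~\ref{lem:shear}. For large $N$, the map $\Psi=\Phi_N\circ\Theta$ then satisfies
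\begin{equation}
\label{eq:Psi}
|\Psi(z)-z|<2\delta\qquad\text{for }z\in D_2\cup(\overline U\cap\Psi^{-1}(D_2)),
\end{equation}
and $\Psi'\circ\pi$ is finite on $Y$. In particular, $Y_T=Y\cap(\Psi'\circ\pi)^{-1}(T)$ is compact.

No connected component of $Y_T$ meets both $\tau(D_2)$ and $W\setminus\tau(U)$. Indeed, such a component would meet $\tau(\partial U)$, and its image under $\Theta\circ\pi$ would contradict Lemma~\ref{lem:shear}. Consequently, $Y_T$ is a disjoint union of compact sets $Y'$ and $Y''$ with
\[
Y'\subset\tau(U),\qquad Y''\cap\tau(D_2)=\emptyset.
\]
(In the real case, replace $Y'$ by its intersection with its conjugate, and $Y''$ by its union with its conjugate.)
\smallskip

\emph{Step 3: removing $Y''$.}
The set $\tau(D_2)\cup Y_T$ is polynomially convex. To see this, let $y\in W$ lie outside it. If $\Psi'(\pi(y))\notin T$, then a component of $\Psi'\circ\pi$ separates $y$ from the set, since $\Psi'(D_2)\subset T$. Otherwise $y\notin Y$, and there is a regular function $b_1$ vanishing on $Y$ with $b_1(y)=1$. The graph $\tau(D_2)$ is polynomially convex, so there is a regular function $b_2$ with $b_2(y)=1$ and $|b_2|<1$ on $\tau(D_2)$. Then $b_1b_2^m$ separates $y$ from the set, for large $m$.

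By the Oka-Weil theorem, there is a regular function $b$ on $W$ with $|b|<\delta$ on $\tau(D_2)\cup Y'$, and so close to a large real constant on $Y''$ that $|\Psi_n\circ\pi+b|>r_0$ there. Set
\[
P=(\Psi'\circ\pi,\ \Psi_n\circ\pi+b):W\to\C^n,\qquad\vp=P\circ\tau.
\]
Then $P|_Y$ is finite, and $|\vp-\id|<3\delta$ on $D_2$. Since $\delta$ is small, $\vp$ is an open embedding of $\Int D_1$, and $\vp(K)\subset\Int D_0$. If $y\in Y$ and $P(y)\in D_0$, then $y\in Y_T\setminus Y''=Y'$. So $y=\tau(z)$ with $z\in U$ and $\Psi(z)\in D_2$, and \eqref{eq:Psi} gives $|z-P(y)|<3\delta$. Thus
\begin{equation}
\label{eq:onebranch}
Y\cap P^{-1}(D_0)\subset\tau(\Int D_1).
\end{equation}

Let $Q_i$ be a polynomial defining the divisor $P_*Y_i$ in $\C^n$. In the real case this divisor is symmetric, and we take $Q_i$ real. By \eqref{eq:onebranch}, and since $P$ is an open embedding on $\tau(\Int D_1)$, the functions $Q_i\circ\vp$ and $f_i$ have the same divisor on the neighbourhood $\Int D_1\cap\vp^{-1}(\Int D_0)$ of $K$. Their quotient is the required unit.
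\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose convex compact sets $K_1,K_2\subset\Omega$ with $K\subset\Int K_1$ and $K_1\subset\Int K_2$, the interiors being taken in $\K^n$. For $\ve'$ much smaller than $\ve$, Theorem~\ref{thm:Nash} gives a Nash $(K_2,S,\mu,\ve')$-approximation $(\tilde g,\tilde h)$ of $g$ which preserves the numerical types, and we may assume that $\tilde h(K)\subset K_1$. By Proposition~\ref{prop:alg}, $\tilde g_i=e_i\cdot(Q_i\circ\vp)$ near $K_1$.

Approximate $\vp$ and the $e_i$, on a fixed complex neighbourhood of $K_1$, by a polynomial map $\hat\vp$ and polynomials $\hat e_i$ over $\K$ with the same $\mu$-jets on $S$. Set
\[
\hat g_i=\hat e_i\cdot(Q_i\circ\hat\vp)\in\K[x].
\]
If the approximation is close enough, (i) holds. The map $\vartheta=\hat\vp^{-1}\circ\vp$ is then an analytic embedding of a fixed smaller neighbourhood of $K_1$. It is as close to the identity as we wish in the $C^1$ norm, and $\vartheta(x)-x=O(|x-a|^{\mu+1})$ at each $a\in S$. Moreover,
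\[
\hat g_i\circ\vartheta=\frac{\hat e_i\circ\vartheta}{e_i}\cdot\tilde g_i,
\]
and the first factor on the right is as close to $1$ as we wish. In particular, near $K_1$, the map $\vartheta$ is a local isomorphism from the space defined by the $\tilde g_i$ to $\hat X$. Extend $\vartheta$ to $\K^n$ by multiplying $\vartheta-\id$ by a fixed cut-off function equal to $1$ near $K_1$. Then $h=\vartheta\circ\tilde h$ satisfies (ii), (iii) and (iv).
\qed

\subsection{Stein spaces and examples}

For reduced spaces with isolated singularities, Lempert \cite{Le} proved the following with a biholomorphism in place of a homeomorphism. For general singularities a biholomorphism need not exist, even locally \cite{Wh}.

\begin{corollary}
\label{cor:Stein}
Let $K$ be a compact subset of a Stein space $X$, not necessarily reduced. Then there are an affine scheme $\hat X$ of finite type over $\C$ and a homeomorphism $h$ from a neighbourhood of $K$ onto an open subset of $\hat X(\C)$, such that $H_{\hat X,h(a)}=H_{X,a}$ at every point $a$ of this neighbourhood.
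\end{corollary}

\begin{proof}
A suitable analytic polyhedron containing $K$ embeds as a closed subspace of a polydisc. On a slightly smaller polydisc, its ideal is generated by finitely many functions. Apply Theorem~\ref{thm:main} to a compact neighbourhood of the image of $K$.
\end{proof}

We end with two examples which delimit Theorem~\ref{thm:main}. The first shows that the Nash functions in Theorem~\ref{thm:Nash} cannot always be replaced by polynomials.

\begin{example}
\label{ex:sphere}
Let $n=2$ and $g_1=x_1$ if $\K=\R$, and let $n=3$ and $g_1=x_1+ix_2$ if $\K=\C$. Let $K\subset\K^n$ be a small polynomially convex compact neighbourhood of the unit sphere $\Sigma\subset\R^n$, and let $g_2=x_n-\sqrt{x_1^2+\dots+x_n^2}$. Then $X$ meets $\Sigma$ only at $a=(0,\dots,0,1)$, and $g_1$ generates its ideal at $a$.

Suppose that polynomials $\hat g_1,\hat g_2$ satisfy (ii)--(iv) of Theorem~\ref{thm:main}, and let $Q$ be their greatest common divisor. By (iv), the ideal $(\hat g_1,\hat g_2)\OO_{h(a)}$ has height one, so $Q(h(a))=0$. By (ii) and (iii), $\hat g_1$ has order one at $h(a)$, so $\hat g_1/Q$ is a unit there. By (iii), the map $Q\circ h:\Sigma\to\K=\R^{n-1}$ thus vanishes only at $a$, and has there the same local degree as $g_1|_\Sigma$ up to sign, namely $\pm1$. This is impossible, because the local degrees of a map from $\Sigma$ to $\R^{n-1}$ add up to zero.
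\end{example}

The second is Whitney's example \cite{Wh}. It shows that, even for germs and Nash approximants, equality of numerical types cannot be improved to isomorphism of tangent cones.

\begin{example}
\label{ex:Whitney}
Let $X$ be defined near $0\in\K^3$ by
\[
g=xy(y-x)(y-(3+z)x)(y-5e^zx).
\]
Its singular locus is the $z$-axis, and its tangent cone at $(0,0,z)$ consists of five planes through a line, with cross-ratios $3+z$ and $5e^z$. Suppose that a homeomorphism onto a Nash hypersurface germ $\hat X$ preserved the isomorphism classes of all the tangent cones. The singular locus of $\hat X$ would be a Nash curve, along which the tangent cones vary algebraically. The pairs $(3+z,5e^z)$ would then lie on an algebraic curve, which is false.
\end{example}

\end{document}
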